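\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Brunn-Minkowski inequalities in dimension two]
{Brunn-Minkowski inequalities for Lane-Emden and Gelfand problems in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the positive solutions of
\[
-\Delta u=\lambda f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega
\]
depend on a bounded convex domain $\Omega\subset\R^2$. For every positive continuous $f$, with no structural assumption, we prove that the largest $\lambda$ for which there is a solution below a given height satisfies the Brunn-Minkowski inequality. This covers the Gelfand problem and the Lane-Emden equation with constant boundary data, whose solutions may have nonconvex level sets. We also prove the Brunn-Minkowski inequality for the least energy of the Lane-Emden Dirichlet problem, for every $p>1$.
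\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Lane-Emden problem
\begin{equation}\label{LE}
\left\{\begin{array}{ll}-\Delta u=u^p,\quad u>0&\mbox{ in }\Omega\\ u=0&\mbox{ on }\partial\Omega\end{array}\right.
\end{equation}
with $p>1$, and with the problem
\begin{equation}\label{G}
\left\{\begin{array}{ll}-\Delta u=\lambda f(u)&\mbox{ in }\Omega\\ u=0&\mbox{ on }\partial\Omega\end{array}\right.
\end{equation}
with $\lambda>0$ and $f>0$, in a bounded convex domain $\Omega\subset\R^2$. For $f(u)=(1+u)^p$, problem \eqref{G} is the Lane-Emden equation with constant positive boundary data. Its limit for large $p$, after scaling, is the Gelfand problem $f(u)=e^u$.

Our goal is to show that both problems depend in a concave way on the domain, along the Minkowski combinations
\[
\Omega_t=(1-t)\Omega_0+t\,\Omega_1,\qquad t\in[0,1].
\]

We first recall what is known. The behavior of least energy solutions of \eqref{LE} as $p\to+\infty$ was described in \cite{RW,AG}. De Marchis, Ianni and Pacella \cite{DIP} showed that general families of solutions with bounded energy split into finitely many simple peaks, whose positions are governed by the Green and Robin functions. They conjectured that each peak has height $\sqrt e$, which was proved in \cite{DGIP1,T}. In a convex domain there is only one peak \cite{GT} and the Robin function is convex \cite{CF}, and this led to uniqueness for large $p$ \cite{DGIP2,KS}. Uniqueness for all $p$, conjectured by Dancer \cite{D} and proved by Lin \cite{L} for least energy solutions, has just been obtained in the plane in the preprints \cite{BCDT,CLPZZ}.

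So for large $p$ the theory in convex domains rests on a convexity property of the Robin function. One may ask which properties of this kind hold for the nonlinear problems themselves. Brunn-Minkowski inequalities are known for the first eigenvalue \cite{BL}, for the torsional rigidity \cite{Bo}, for the energy of \eqref{LE} with $0\le p<1$ \cite{C}, for the Bernoulli constant \cite{BS}, and for equations satisfying a structural concavity condition \cite{Sa}. The usual route to such results is a pointwise inequality which implies
\begin{equation}\label{pointwise}
u_t\big((1-t)x_0+tx_1\big)\ge\min\{u_0(x_0),u_1(x_1)\},
\end{equation}
where $u_t$ is the solution in $\Omega_t$. For $\Omega_0=\Omega_1$ this says that the superlevel sets are convex. That is false for general $f$ \cite{HNS}. Zhang \cite{Z} has recently shown that it is false even for the minimal solutions of \eqref{G} with $f(u)=e^u$ or $f(u)=(1+u)^p$.

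We prove that in the plane the Brunn-Minkowski inequality survives the failure of \eqref{pointwise}, and that it needs no structural condition on $f$. Given $M>0$, let
\[
\lambda_M(\Omega):=\sup\big\{\lambda>0\,:\ \mbox{\eqref{G} has a solution $u\in H^1_0(\Omega)$ with $0\le u\le M$}\big\}.
\]
We call a bounded convex domain \emph{regular} if its boundary is $C^\infty$ and has positive curvature.

\begin{theorem}\label{teo:general}
Let $f:[0,M]\to(0,+\infty)$ be continuous, let $\Omega_0,\Omega_1\subset\R^2$ be bounded convex domains and let $t\in(0,1)$. Then
\begin{equation}\label{BM}
\lambda_M(\Omega_t)^{-1/2}\ge(1-t)\,\lambda_M(\Omega_0)^{-1/2}+t\,\lambda_M(\Omega_1)^{-1/2}.
\end{equation}
If $f$ is smooth and $\Omega_0,\Omega_1$ are regular, equality holds if and only if they are homothetic.
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be continuous and positive on $[0,b)$, where $0<b\le+\infty$, and let $\Omega_0,\Omega_1\subset\R^2$ be bounded convex domains.
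\begin{itemize}
\item[$(i)$] If \eqref{G} has a solution with $0\le u\le M<b$ in $\Omega_t$, then, for the same $\lambda$ and $M$, it has one in $\Omega_0$ or in $\Omega_1$.
\item[$(ii)$] The extremal parameter $\lambda^*:=\sup_{M<b}\lambda_M$ satisfies \eqref{BM}.
\item[$(iii)$] Let $p>1$ and let $c_p(\Omega)$ be the supremum of the numbers $c>0$ for which $-\Delta v=v^p$ has a bounded positive solution in $\Omega$ with $v=c$ on $\partial\Omega$. Then $t\mapsto c_p(\Omega_t)^{-(p-1)/2}$ is concave.
\end{itemize}
\end{corollary}

By $(i)$, minimal solutions satisfy $\|u_t\|_\infty\ge\min\{\|u_0\|_\infty,\|u_1\|_\infty\}$, although \eqref{pointwise} fails. Statement $(ii)$ applies to the explosion threshold, $f(u)=e^u$, and to the pull-in voltage, $f(u)=(1-u)^{-2}$. As far as we know it is new in both cases.

Solutions of \eqref{LE} are unstable and need a different argument. Set
\[
S_p(\Omega):=\inf_{v\in H^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_{p+1}^2}.
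\]

\begin{theorem}\label{teo:LE}
Let $p>1$, let $\Omega_0,\Omega_1\subset\R^2$ be bounded convex domains and let $t\in(0,1)$. Then
\begin{equation}\label{BMLE}
S_p(\Omega_t)^{-\frac{p+1}4}\ge(1-t)\,S_p(\Omega_0)^{-\frac{p+1}4}+t\,S_p(\Omega_1)^{-\frac{p+1}4}.
\end{equation}
If $\Omega_0,\Omega_1$ are regular, equality holds if and only if they are homothetic.
\end{theorem}

In the plane this extends the results of \cite{Bo,C,BL} from $0\le p\le1$ to all exponents. Inequality \eqref{BMLE} can also be deduced from \cite[Proposition 4.1 and Theorem 7.2]{BCDT}. Our proof does not depend on that work and uses only Lin's theorem.

\begin{remark}
All our arguments are two dimensional. We do not settle Dancer's conjecture in dimension $N\ge3$, which is the main open question on this subject. We also do not know whether Theorem \ref{teo:general} holds for $N\ge3$.
\end{remark}

The proof of Theorem \ref{teo:general} compares two solutions at points where they have the same direction $\theta$ of the gradient and the same value of $P=\frac12|\nabla u|^2+F(u)$, with $F'=f$. In the variables $(P,\theta)$ the equation becomes a first order system with a single nonlinear term, and this term is \emph{convex for every positive $f$}.

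Several ingredients are known. The function $P$ is the classical $P$-function \cite{Sp}. The relation between $P$ and $\theta$ is the one between pressure and flow angle in steady planar Euler flows, see for instance \cite{HN}. Dividing a solution of the linearized equation by $|\nabla u|$ is as in \cite{SZ}, and the nodal arguments follow \cite{CC}. The proof of Theorem \ref{teo:LE} combines Hilbert's spectral approach to the Brunn-Minkowski inequality with the nodal argument of \cite{L}.

The paper is organized as follows. Section \ref{sec:prel} collects preliminary facts. In Section \ref{sec:hod} we introduce the new variables, and in Section \ref{sec:comp} we compare solutions with the same maximum. Theorem \ref{teo:general} and Corollary \ref{cor} are proved in Section \ref{sec:concl}, and Theorem \ref{teo:LE} in Section \ref{sec:LE}.

\section{Preliminary results}\label{sec:prel}

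For $\theta\in\Sp=\R/2\pi\mathbb Z$ we write $n=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. The support function of $\Omega$ is $h_\Omega(\theta)=\sup_{x\in\Omega}x\cdot n$, and $h_{\Omega_t}=(1-t)h_{\Omega_0}+th_{\Omega_1}$. The domain is regular if and only if $h_\Omega$ is smooth and $r:=h_\Omega''+h_\Omega>0$. In that case we parametrize $\partial\Omega$ by the angle of the outer normal $\nu=n$:
\begin{equation}\label{param}
x(\theta)=h_\Omega\,n+h_\Omega'\,\tau,\qquad ds=r\,d\theta.
\end{equation}
Regular domains are closed under Minkowski combinations, and they are dense among bounded convex domains for the Hausdorff distance (see \cite{Sch}).

A positive functional of $\Omega$ which is translation invariant, monotone and homogeneous is continuous for this distance. Indeed, if $0\in\Omega$, all nearby convex domains lie between $(1-\eps)\Omega$ and $(1+\eps)\Omega$. This applies to $S_p^{-(p+1)/4}$, which is homogeneous of degree one.

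A solution $u$ of \eqref{G} is \emph{semi-stable} if $\int_\Omega(|\nabla v|^2-\lambda f'(u)v^2)\,dx\ge0$ for all $v\in H^1_0(\Omega)$.

\begin{lemma}\label{lem:lambda}
Let $f:[0,M]\to(0,+\infty)$ be continuous.
\begin{itemize}
\item[$(i)$] We have $0<\lambda_M(\Omega)<+\infty$, and \eqref{G} has a solution with $0\le u\le M$ if and only if $\lambda\le\lambda_M(\Omega)$.
\item[$(ii)$] The quantity $\lambda_M^{-1/2}$ is homogeneous of degree one in $\Omega$. It is jointly continuous under Hausdorff convergence of $\Omega$ and uniform convergence of $f$.
\item[$(iii)$] If $f$ is smooth and $\Omega$ is regular, then for $\lambda=\lambda_M(\Omega)$ there is a semi-stable solution $u\in C^\infty(\bar\Omega)$ with $0\le u\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $0$ is a subsolution, below any supersolution with values in $[0,M]$ there is a nonnegative solution (see \cite[Theorem I.2.4]{St}). Hence the admissible $\lambda$ form an interval starting at $0$, and $\lambda_M$ is nonincreasing in $\Omega$ and in $f$. Comparison with constant $f$ gives $0<\lambda_M<+\infty$. The solutions are bounded in $H^1_0\cap L^\infty$, so the supremum is attained. Replacing $(\Omega,f)$ by $(a\Omega,cf)$ divides $\lambda_M$ by $a^2c$, and together with monotonicity this gives $(ii)$.

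For $(iii)$, let $u$ be the minimal solution, obtained by monotone iteration from $0$. It lies below every supersolution with values in $[0,M]$. Suppose that the first eigenvalue of $-\Delta-\lambda f'(u)$ is negative, with eigenfunction $\phi>0$. Then $u-\eps\phi$ is a supersolution for small $\eps>0$, and it is nonnegative by Hopf's lemma. This contradicts minimality.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:nodal}
Let $\zeta:\bar\Omega\to(-\infty,+\infty]$ be continuous, and assume that the sets $\Omega\cap\{\zeta>0\}$ and $\Omega\cap\{\zeta<0\}$ are connected.
\begin{itemize}
\item[$(i)$] Suppose that near $\bar x\in\Omega$ the function $\zeta$ is a nontrivial solution of $\Delta\zeta+c(x)\zeta=0$, with $c$ smooth. Then $\zeta$ and $\nabla\zeta$ do not both vanish at $\bar x$.
\item[$(ii)$] There are no four points of $\partial\Omega$, in cyclic order, at which $\zeta$ has alternating signs.
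\end{itemize}
\end{lemma}

\begin{proof}
If $\zeta$ and $\nabla\zeta$ vanish at $\bar x$, the leading term of $\zeta$ at $\bar x$ is a homogeneous harmonic polynomial of degree at least $2$ \cite{Be}. So there are four short segments issuing from $\bar x$ on which $\zeta$ has alternating signs. Join the two positive ones inside $\{\zeta>0\}$ and the two negative ones inside $\{\zeta<0\}$. We get two closed curves which cross at $\bar x$ and meet nowhere else, which is impossible in the plane. In $(ii)$ we would get two disjoint arcs in $\bar\Omega$ with interlaced endpoints on $\partial\Omega$.
\end{proof}

Finally we state the two results from the literature on which we rely.

\begin{proposition}[{\cite[Theorem 1]{CC}}]\label{prop:CC}
Let $\Omega$ be regular and let $f\ge0$ be smooth. A positive semi-stable solution of \eqref{G} has exactly one critical point, which is a nondegenerate maximum.
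\end{proposition}

\begin{proposition}[\cite{L}, see also \cite{BF}]\label{prop:Lin}
Let $\Omega$ be regular and $p>1$. Then \eqref{LE} has exactly one least energy solution $u$. The first Dirichlet eigenvalue of $-\Delta-pu^{p-1}$ is negative and the second is positive.
\end{proposition}

\section{A hodograph transformation}\label{sec:hod}

In this section and the next one $f$ is smooth and positive on $\R$, $F(s)=\int_0^sf$, and $\lambda=1$. Let $u$ be a classical solution of \eqref{G} in a regular domain $\Omega$. Then $u\in C^\infty(\bar\Omega)$, $u>0$ in $\Omega$, and $\nabla u\ne0$ on $\partial\Omega$.

We say that $u$ is \emph{simple} if it has exactly one critical point $x_0$ and
\begin{equation}\label{simple}
|\partial_eu|+|\nabla\partial_eu|>0\quad\mbox{ in $\bar\Omega$, for every unit vector $e$.}
\end{equation}
Then $x_0$ is a nondegenerate maximum. Being simple is preserved by small $C^2$ perturbations of $\Omega$ and $u$. We do not assume that the level sets of $u$ are convex.

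Let $u$ be simple, and set $m=u(x_0)$ and $P_m=F(m)$. In $\bar\Omega\setminus\{x_0\}$ define $g>0$, $\theta\in\Sp$ and $P$ by
\[
\nabla u=-g\,n(\theta),\qquad P=\tfrac12g^2+F(u).
\]
On $\partial\Omega$ the angle $\theta$ is the parameter in \eqref{param}. We denote by $P_b(\theta)>0$ the boundary value of $P$.

Differentiating $\nabla u=-gn$ gives $D^2u\,\tau=-g\nabla\theta$. Hence $\nabla\theta\ne0$, by \eqref{simple} with $e=\tau$. By the equation, $\nabla P=-g(D^2u-\Delta u\,I)n$, that is
\begin{equation}\label{CR}
n\cdot\nabla P=-g^2\,\tau\cdot\nabla\theta,\qquad\tau\cdot\nabla P=g^2\,n\cdot\nabla\theta.
\end{equation}
Thus $\nabla P\perp\nabla\theta$ and $|\nabla P|=g^2|\nabla\theta|>0$.

\begin{lemma}\label{lem:diffeo}
The map $x\mapsto(P,\theta)$ is a diffeomorphism of $\bar\Omega\setminus\{x_0\}$ onto
\[
\mathcal D:=\{(P,\theta)\,:\ P_b(\theta)\le P<P_m\}.
\]
Near $x_0$ the quantities $P_m-P$, $g^2$ and $m-u$ are all comparable to $|x-x_0|^2$. Moreover, for $C^1$ functions $a$ and $b$,
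\begin{equation}\label{metric}
dP\,d\theta=g^2|\nabla\theta|^2dx,\qquad\nabla a\cdot\nabla b=|\nabla\theta|^2\big(g^4a_Pb_P+a_\theta b_\theta\big).
\end{equation}
\end{lemma}

\begin{proof}
At $x_0$ we have $\nabla P=0$ and $D^2P=(D^2u)^2-\Delta u\,D^2u=-(\det D^2u)I$, which is negative definite. This gives the behavior near $x_0$. On $\partial\Omega$, \eqref{CR} gives $\partial_\nu P=-g^2/r<0$. Since $x_0$ is the only critical point of $P$, it follows that $P<P_m$ in $\bar\Omega\setminus\{x_0\}$.

The flow of $\nabla P/|\nabla P|^2$ preserves $\theta$, increases $P$ at unit speed and enters $\Omega$ transversally. Hence each orbit starts on $\partial\Omega$ and tends to $x_0$. Since $\theta:\partial\Omega\to\Sp$ is a bijection, the map $x\mapsto(P,\theta)$ is a bijection onto $\mathcal D$. The remaining claims follow from \eqref{CR}.
\end{proof}

From now on we regard $x$, $u$ and $g$ as functions on $\mathcal D$. Since $x_P=\nabla P/|\nabla P|^2$ and $x_\theta=\nabla\theta/|\nabla\theta|^2$, the chain rule and \eqref{CR} give
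\begin{equation}\label{dx}
n\cdot x_P=-\frac{u_P}g,\qquad n\cdot x_\theta=-\frac{u_\theta}g,\qquad\tau\cdot x_\theta=-g^2\,n\cdot x_P=g\,u_P.
\end{equation}
Let $\gamma(P,s):=\sqrt{2(P-F(s))}$, so that $g=\gamma(P,u)$. On $\mathcal D$ we define
\[
K:=\int_0^u\gamma\,ds,\qquad Y:=\int_0^u\frac{ds}\gamma,\qquad Z:=\int_0^u\frac{ds}{\gamma^3},\qquad h:=x\cdot n+Y.
\]
Geometrically, the one dimensional solution of the equation which is tangent to $u$ at $x$ vanishes on the line $\{y:y\cdot n=h\}$. We extend $h$, $K$ and $Z$ to the whole cylinder $\mathcal C:=(0,P_m)\times\Sp$ by setting
\[
h:=h_\Omega(\theta),\qquad K:=r(\theta)\,(P-P_b(\theta)),\qquad Z:=0\qquad\mbox{ for }P<P_b(\theta).
\]

\begin{proposition}\label{prop:system}
Let $u$ be simple.
\begin{itemize}
\item[$(i)$] The function $h$ is $C^1$ in $\mathcal C$, the functions $h_\theta$ and $K$ are locally Lipschitz, and
\begin{equation}\label{system}
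h_P=-Z,\qquad K_P=h_{\theta\theta}+h\qquad\mbox{ a.e. in }\mathcal C.
\end{equation}
\item[$(ii)$] The function $h$ is bounded and $h\le h_\Omega$ in $\mathcal C$.
\item[$(iii)$] As $P\to P_m$ we have $K=\int_0^m\gamma(P_m,s)\,ds+O(P_m-P)$, uniformly in $\theta$.
\item[$(iv)$] For each $P\in(0,P_m)$ there are a number $I(P)>0$ and a convex function $\mathcal Z_P$ on $(-\infty,I(P))$, depending only on $f$ and $P$, such that $K<I(P)$ and $Z=\mathcal Z_P(K)$ in $\mathcal C$. The function $\mathcal Z_P$ is smooth and strictly convex on $(0,I(P))$, and
\[
\mathcal Z_P'(K)=g^{-4}\qquad\mbox{ in the interior of }\mathcal D.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We have $\partial_P\gamma=1/\gamma$. So in $\mathcal D$, by \eqref{dx},
\[
h_P=n\cdot x_P+\frac{u_P}g-Z=-Z,\qquad h_\theta=x\cdot\tau+n\cdot x_\theta+\frac{u_\theta}g=x\cdot\tau,
\]
and therefore
\[
h_{\theta\theta}+h=\tau\cdot x_\theta+Y=g\,u_P+Y=K_P.
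\]
Below the curve $P=P_b(\theta)$ the system \eqref{system} holds by definition. On this curve the values from both sides are $h=h_\Omega$, $h_\theta=h_\Omega'$ and $K=Z=0$, by \eqref{param}. This proves $(i)$.

Since $h_P\le0$ we have $h\le h_\Omega$, while $h\ge x\cdot n$ in $\mathcal D$. This proves $(ii)$.

For $s\le u$ we have $0\le\gamma(P_m,s)-\gam(P,s)\le2(P_m-P)/\gamma(P_m,s)$, where $\gam=\gamma$. The function $1/\gamma(P_m,\cdot)$ is integrable on $(0,m)$, because $f(m)>0$. Also $\int_u^m\gamma(P_m,s)\,ds=O(m-u)=O(P_m-P)$. This proves $(iii)$.

Let $I(P):=\int_0^{F^{-1}(P)}\gamma(P,s)\,ds$. Define $\mathcal Z_P:=0$ on $(-\infty,0]$, and
\[
\mathcal Z_P\Big(\int_0^v\gamma(P,s)\,ds\Big):=\int_0^v\frac{ds}{\gamma(P,s)^3},\qquad0\le v<F^{-1}(P).
\]
At the point corresponding to $v>0$ its derivative is
\[
\gamma(P,v)^{-4}=\frac1{4(P-F(v))^2}.
\]
This is positive and, since $f>0$, strictly increasing in $v$. This proves $(iv)$.
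\end{proof}

\section{Comparison of solutions with the same maximum}\label{sec:comp}

Let now $u$ be a semi-stable solution in a regular domain $\Omega$. Let $x_0$ be its only critical point, given by Proposition \ref{prop:CC}, and let $L:=-\Delta-f'(u)$. We define a function $\varphi$ as follows.
\begin{itemize}
\item If the first Dirichlet eigenvalue of $L$ is zero, $\varphi$ is a positive first eigenfunction.
\item If it is positive, $\varphi$ is the Green function of $L$ with pole at $x_0$.
\end{itemize}
In both cases $\varphi$ is smooth in $\bar\Omega\setminus\{x_0\}$, we have $\varphi>0$ and $L\varphi=0$ in $\Omega\setminus\{x_0\}$, and $\varphi=0$, $\partial_\nu\varphi<0$ on $\partial\Omega$. Moreover
\begin{equation}\label{pole}
\varphi(x)\le C\big(1+\big|\log|x-x_0|\big|\big),\qquad|\nabla\varphi(x)|\le\frac C{|x-x_0|}.
\end{equation}

\begin{lemma}\label{lem:monotone}
The solution $u$ is simple. The function $\eta:=\varphi/g$ satisfies $\eta_P>0$ in the interior of $\mathcal D$.
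\end{lemma}

\begin{proof}
For $e\in\R^2\setminus\{0\}$ and $j\in\{0,1\}$ let $\zeta_j:=j\varphi+e\cdot\nabla u$. We claim that $\Omega\cap\{\zeta_j>0\}$ and $\Omega\cap\{\zeta_j<0\}$ are connected.

On $\partial\Omega$ we have $\zeta_j=-g\,e\cdot n$, which is positive on one open arc and negative on the opposite open arc. Each of the two arcs is adjacent to exactly one nodal domain. Suppose that $\omega$ is a third nodal domain, so that $\zeta_j=0$ on $\partial\omega$.

If $j=0$, or if $x_0\notin\bar\omega$, then $\zeta_j1_\omega$ belongs to $H^1_0(\Omega)$ and the quadratic form of $L$ vanishes on it. By semi-stability it is a first eigenfunction of $L$ in $\Omega$. This is impossible, because it vanishes on an open set. In particular the claim holds for $j=0$.

For $j=1$ we have $\zeta_1(x_0)\in(0,+\infty]$, so the only remaining possibility is that $\omega$ is the positive nodal domain containing $x_0$. The set $\Omega\cap\{\zeta_0>0\}$ is connected and is contained in $\{\zeta_1>0\}$. Its closure contains $x_0$, because $D^2u(x_0)$ is invertible. So this set is contained in $\omega$. It is adjacent to the positive arc, which is a contradiction. The claim is proved.

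By Lemma \ref{lem:nodal} applied to $\zeta_0$, and by unique continuation, \eqref{simple} holds in $\Omega$. If $\partial_eu=0$ at a boundary point and $|e|=1$, then $e=\pm\tau$ and $\partial_{ee}u=-g/r\ne0$. So $u$ is simple.

Suppose that $\eta_P=0$ at some $\bar x\in\Omega\setminus\{x_0\}$. Let $e$ be the value of $\eta\,n+\eta_\theta\,\tau$ at $\bar x$, which is not zero because $\eta>0$. Then $\zeta_1=g\,(\eta-e\cdot n)$ vanishes at $\bar x$ together with its gradient, against Lemma \ref{lem:nodal}. Hence $\eta_P$ has no zeros in the interior of $\mathcal D$. It is positive, since $\eta=0$ for $P=P_b$ and $\eta>0$ for $P>P_b$.
\end{proof}

Using \eqref{param}, we define a positive measure on $\Sp$ by
\[
d\sigma:=\partial_\nu u\;\partial_\nu\varphi\;r\,d\theta.
\]
The next result is the main step in the proof of Theorem \ref{teo:general}.

\begin{proposition}\label{prop:tangent}
Let $u$ be a semi-stable solution in a regular domain $\Omega$. Let $\tilde u$ be a simple solution of the same equation in a regular domain $\tilde\Omega$, with $\max\tilde u=\max u$. Then
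\begin{equation}\label{tangent}
\int_{\Sp}h_{\tilde\Omega}\,d\sigma\ge\int_{\Sp}h_\Omega\,d\sigma.
\end{equation}
If equality holds, $\tilde\Omega$ is a translate of $\Omega$.
\end{proposition}

\begin{proof}
We mark with a tilde the objects associated with $\tilde u$ in Section \ref{sec:hod}. Since the maxima agree, the cylinder $\mathcal C$ is the same for both solutions. Set
\[
H:=\tilde h-h,\qquad D:=\tilde K-K.
\]
By Proposition \ref{prop:system}, $H$ is bounded, $D=O(P_m-P)$ as $P\to P_m$, and $D_P=H_{\theta\theta}+H$. In the interior of $\mathcal D$ we have
\begin{equation}\label{R}
R:=-H_P-g^{-4}D=\mathcal Z_P(\tilde K)-\mathcal Z_P(K)-\mathcal Z_P'(K)(\tilde K-K)\ge0,
\end{equation}
and $R=0$ only where $D=0$.

For small $\eps>0$ let $\mathcal D_\eps:=\mathcal D\cap\{P<P_m-\eps\}$. We compute in two ways the integral
\[
J_\eps:=\int_{\mathcal D_\eps}\big(g^4\eta_PH_P+\eta_\theta H_\theta-\eta H\big)\,dP\,d\theta.
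\]

First we use the variable $x$. Taking the scalar product of $L(gn)=0$ with $n$ gives $Lg=-g|\nabla\theta|^2$. Together with $L(g\eta)=0$, this yields
\[
\operatorname{div}(g^2\nabla\eta)+g^2|\nabla\theta|^2\eta=0\qquad\mbox{ in }\Omega\setminus\{x_0\}.
\]
By \eqref{metric} and Green's formula,
\[
J_\eps=\int_{\Omega\cap\{P<P_m-\eps\}}g^2\big(\nabla\eta\cdot\nabla H-|\nabla\theta|^2\eta H\big)\,dx=\int_{\partial\Omega\cup\{P=P_m-\eps\}}g^2\,\partial_\nu\eta\,H\,ds.
\]
The curve $\{P=P_m-\eps\}$ has length $O(\sqrt\eps)$, and on it $g^2|\nabla\eta|=O(|\log\eps|)$ by \eqref{pole} and Lemma \ref{lem:diffeo}. On $\partial\Omega$ we have $g^2\partial_\nu\eta\,ds=g\,\partial_\nu\varphi\,ds=-d\sigma$. Hence, as $\eps\to0$,
\begin{equation}\label{first}
J_\eps=-\int_{\Sp}H(P_b(\theta),\theta)\,d\sigma+o(1).
\end{equation}

Next we use the variables $(P,\theta)$. Extend $\eta$ by zero for $P<P_b$, so that it is locally Lipschitz in $\mathcal C$. Integrating by parts first in $\theta$ and then in $P$, we get
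\begin{align*}
\int_{\mathcal D_\eps}(\eta_\theta H_\theta-\eta H)\,dP\,d\theta&=-\int_{\mathcal D_\eps}\eta\,D_P\,dP\,d\theta\\
&=\int_{\mathcal D_\eps}\eta_PD\,dP\,d\theta-\int_{\Sp}(\eta D)(P_m-\eps,\theta)\,d\theta.
\end{align*}
In the last integral $\eta=O(\eps^{-1/2}|\log\eps|)$ and $D=O(\eps)$. So, by the definition of $R$,
\begin{equation}\label{second}
J_\eps=-\int_{\mathcal D_\eps}g^4\eta_P\,R\,dP\,d\theta+o(1).
\end{equation}

We have $H(P_b(\theta),\theta)\le h_{\tilde\Omega}(\theta)-h_\Omega(\theta)$, by Proposition \ref{prop:system}-$(ii)$ applied to $\tilde u$. Comparing \eqref{first} with \eqref{second}, we obtain
\[
\int_{\Sp}(h_{\tilde\Omega}-h_\Omega)\,d\sigma\ge\int_{\mathcal D}g^4\eta_P\,R\,dP\,d\theta.
\]
The right hand side is nonnegative by \eqref{R} and Lemma \ref{lem:monotone}. This proves \eqref{tangent}.

If equality holds, then $R=0$, and so $D=0$ and $H_P=0$ in $\mathcal D$. In particular $\tilde K$ vanishes on the curve $P=P_b(\theta)$, which means that $\tilde P_b=P_b$. Thus $H=h_{\tilde\Omega}-h_\Omega$ in $\mathcal D$. Since $H_{\theta\theta}+H=D_P=0$, we conclude that $h_{\tilde\Omega}=h_\Omega+e\cdot n$ for some $e\in\R^2$.
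\end{proof}

\section{Conclusion of the proof of Theorem \ref{teo:general}}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{teo:general}]
By Lemma \ref{lem:lambda}-$(ii)$ we may assume that $f$ is smooth and that $\Omega_0,\Omega_1$ are regular and contain the origin. We extend $f$ to a smooth positive function on $\R$. For homothetic domains equality holds by homogeneity. So we assume that they are not homothetic, and we prove the strict inequality. Note that $\Omega_s$ and $\Omega_t$ are then not homothetic for any $s\ne t$.

Set $\rho(s):=\lambda_M(\Omega_s)^{-1/2}$ and fix $t\in(0,1)$. Let $u$ be the semi-stable solution in $\Omega_t$ with $\lambda=\lambda_M(\Omega_t)$ given by Lemma \ref{lem:lambda}-$(iii)$, and let $m=u(x_0)\le M$ be its maximum.

\medskip

\emph{Step 1. For $s$ near $t$ there are $\lambda(s)>0$ and a simple solution $u_s$ of \eqref{G} in $\Omega_s$, with parameter $\lambda(s)$, such that $\max u_s=m$.}

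Pull the problem back to $\Omega_t$ by a smooth family of diffeomorphisms, and call $\Delta_s$ the transformed Laplacian. Since $x_0$ is the only maximum point of $u$ and is nondegenerate, the functional $v\mapsto\max v$ is $C^1$ near $u$ in $C^{3,1/2}(\bar\Omega_t)$. Its derivative at $u$ is $w\mapsto w(x_0)$. Consider the map
\[
(s,v,\lambda')\longmapsto\big(-\Delta_sv-\lambda'f(v),\ \max v-m\big)\in C^{1,1/2}(\bar\Omega_t)\times\R,
\]
where $v\in C^{3,1/2}(\bar\Omega_t)$ vanishes on the boundary. Its derivative with respect to $(v,\lambda')$ at $(t,u,\lambda)$ is
\[
(w,\xi)\longmapsto\big(Lw-\xi f(u),\ w(x_0)\big),\qquad L=-\Delta-\lambda f'(u),
\]
which is Fredholm of index zero. Let $(w,\xi)$ be in its kernel.

If the first eigenvalue of $L$ is positive, then $w=\xi L^{-1}f(u)$ and $L^{-1}f(u)>0$. So $w(x_0)=0$ gives $\xi=0$ and $w=0$. If the first eigenvalue is zero, testing with the first eigenfunction gives $\xi=0$. Then $w$ is a multiple of that eigenfunction and vanishes at $x_0$, so $w=0$.

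The implicit function theorem now provides $u_s$ and $\lambda(s)$. By Lemma \ref{lem:monotone}, applied with the nonlinearity $\lambda f$, the solution $u$ is simple. Hence so is $u_s$ for $s$ near $t$.

\medskip

\emph{Step 2. There is an affine function $\ell$ such that $\rho(t)=\ell(t)$ and $\rho(s)<\ell(s)$ for all $s\ne t$ near $t$.}

The functions $u(\cdot/\sqrt\lambda)$ and $u_s(\cdot/\sqrt{\lambda(s)})$ solve $-\Delta v=f(v)$ in $\sqrt\lambda\,\Omega_t$ and in $\sqrt{\lambda(s)}\,\Omega_s$, and they have the same maximum. Let $\sigma$ be the measure associated with the first of them, which does not depend on $s$. For $s\ne t$, Proposition \ref{prop:tangent} gives
\[
\sqrt{\lambda(s)}\int_{\Sp}h_{\Omega_s}\,d\sigma>\sqrt\lambda\int_{\Sp}h_{\Omega_t}\,d\sigma.
\]
Since $0\le u_s\le M$, we have $\lambda_M(\Omega_s)\ge\lambda(s)$. Therefore
\[
\rho(s)\le\lambda(s)^{-1/2}<\rho(t)\,\frac{\int_{\Sp}h_{\Omega_s}\,d\sigma}{\int_{\Sp}h_{\Omega_t}\,d\sigma}=:\ell(s),
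\]
and $\ell$ is affine because $s\mapsto h_{\Omega_s}$ is.

\medskip

Step 2 holds for every $t\in(0,1)$. So the continuous function $\rho(s)-(1-s)\rho(0)-s\rho(1)$ has no local minimum in $(0,1)$. It vanishes at $s=0$ and $s=1$, and hence it is positive in between.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{BM} we have $\lambda_M(\Omega_t)\le\max\{\lambda_M(\Omega_0),\lambda_M(\Omega_1)\}$, so $(i)$ follows from Lemma \ref{lem:lambda}-$(i)$. Letting $M\uparrow b$ in \eqref{BM} gives $(ii)$. The substitution $v=c(1+u)$ shows that $c_p^{p-1}$ is the extremal parameter for $f(u)=(1+u)^p$, which gives $(iii)$.
\end{proof}

\section{Proof of Theorem \ref{teo:LE}}\label{sec:LE}

Let $\Omega$ be a regular domain containing the origin and let $u$ be the least energy solution of \eqref{LE}. In this section $h=h_\Omega$, and $g(\theta)=-\partial_\nu u(x(\theta))>0$ is a function on $\Sp$. We set
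\[
\alpha:=\frac4{p-1},\qquad\mu:=g^2r,\qquad Q(v,w):=\int_\Omega\big(\nabla v\cdot\nabla w-pu^{p-1}vw\big)\,dx.
\]
The energy of $u$ is
\[
E(\Omega):=\int_\Omega\Big(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Big)dx=\frac{p-1}{2(p+1)}\,S_p(\Omega)^{\frac{p+1}{p-1}}.
\]
Under dilations of $\Omega$, $E$ is homogeneous of degree $-\alpha$ and $\mu$ is homogeneous of degree $-\alpha-1$. Inequality \eqref{BMLE} says that $E^{-1/\alpha}$ is concave.

By Proposition \ref{prop:Lin}, for each $\psi\in H^1(\Sp)$ there is a unique $\varphi_\psi\in H^1(\Omega)\cap C(\bar\Omega)$ such that
\[
-\Delta\varphi_\psi=pu^{p-1}\varphi_\psi\ \mbox{ in }\Omega,\qquad\varphi_\psi=g\psi\ \mbox{ on }\partial\Omega.
\]
We define two symmetric bilinear forms on $H^1(\Sp)$ by
\[
B(\psi,\chi):=Q(\varphi_\psi,\varphi_\chi)+\frac12\int_{\Sp}g^2(\psi'\chi'+\psi\chi)\,d\theta,\qquad(\psi,\chi):=\int_{\Sp}\psi\chi\,\frac\mu h\,d\theta.
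\]

\begin{lemma}\label{lem:variation}
Let $\psi\in C^\infty(\Sp)$, and let dots denote derivatives at $s=0$ along the domains with support function $h+s\psi$. Then
\begin{equation}\label{variations}
\dot E=-\tfrac12(\psi,h),\qquad\ddot E=B(\psi,\psi).
\end{equation}
Moreover $(h,h)=2\alpha E$ and, for all $\chi\in H^1(\Sp)$ and $e\in\R^2$,
\begin{equation}\label{eigen}
B(e\cdot n,\chi)=0,\qquad B(h,\chi)=\tfrac{\alpha+1}2\,(h,\chi).
\end{equation}
\end{lemma}

\begin{proof}
Pull the least energy solutions back to $\Omega$, and fix a small $\beta>0$. By compactness and uniqueness, they depend continuously on $s$ in $C^{2,\beta}(\bar\Omega)$. By nondegeneracy and the implicit function theorem, this dependence is $C^1$.

The boundary point $x(\theta)$ moves with velocity $\psi n+\psi'\tau$. Hence $\dot u=\varphi_\psi$, and
\[
\dot E=\int_{\partial\Omega}\Big(\partial_\nu u\,\varphi_\psi+\frac{g^2}2\psi\Big)ds=-\frac12\int_{\Sp}\psi\mu\,d\theta.
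\]
The same formula holds for all small $s$. On $\partial\Omega$ we have $D^2u(n,n)=g/r$ and $D^2u(n,\tau)=-g'/r$. Therefore
\[
\dot g=-\partial_\nu\varphi_\psi+\frac{g'\psi'-g\psi}r,\qquad\dot r=\psi''+\psi,
\]
so that
\[
\dot\mu=-2gr\,\partial_\nu\varphi_\psi+(g^2\psi')'-g^2\psi.
\]
By Green's formula, $-\frac12\int_{\Sp}\chi\dot\mu\,d\theta=B(\psi,\chi)$ for every $\chi$. This gives \eqref{variations}.

The choice $\psi=e\cdot n$ corresponds to translations, for which $\dot\mu=0$. The choice $\psi=h$ corresponds to dilations, for which $\dot\mu=-(\alpha+1)\mu$ and $\dot E=-\alpha E$. The remaining formulas follow.
\end{proof}

Let $V:=\operatorname{span}\{h,\cos\theta,\sin\theta\}$, and let $V^\perp$ be its orthogonal complement in $H^1(\Sp)$ with respect to $(\cdot,\cdot)$. By \eqref{eigen}, the spaces $\R h$, $\operatorname{span}\{\cos\theta,\sin\theta\}$ and $V^\perp$ are mutually orthogonal for both forms.

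\begin{proposition}\label{prop:positive}
We have $B(\psi,\psi)>0$ for every $\psi\in V^\perp\setminus\{0\}$.
\end{proposition}

\begin{proof}
Since $|Q(\varphi_\psi,\varphi_\psi)|\le C\|\psi\|_{H^{1/2}}^2$, the form $B$ is a compact perturbation of a scalar product on $H^1(\Sp)$. So the quotient $B(\psi,\psi)/(\psi,\psi)$ attains its minimum $\Lambda$ on $V^\perp\setminus\{0\}$. A minimizer $\psi$ satisfies
\begin{equation}\label{EL}
B(\psi,\chi)=\Lambda\,(\psi,\chi)\qquad\mbox{ for all }\chi\in H^1(\Sp).
\end{equation}
Assume by contradiction that $\Lambda\le0$. Then, by \eqref{eigen}, the form $B-\Lambda(\cdot,\cdot)$ is nonnegative on the whole of $H^1(\Sp)$.

\medskip

\emph{Step 1. The function $\varphi:=\varphi_\psi$ has at most two nodal domains.}

For $v\in H^1(\Omega)$ with trace $g\chi$, where $\chi\in H^1(\Sp)$, consider the quadratic form
\[
W(v):=Q(v,v)+\frac12\int_{\Sp}g^2(\chi'^2+\chi^2)\,d\theta-\Lambda\,(\chi,\chi).
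\]
Let $v_0:=v-\varphi_\chi\in H^1_0(\Omega)$. Since $Q(\varphi_\chi,v_0)=0$, we have
\begin{equation}\label{split}
W(v)=Q(v_0,v_0)+B(\chi,\chi)-\Lambda\,(\chi,\chi)\ge Q(v_0,v_0).
\end{equation}
By the equality in \eqref{split} and by \eqref{EL}, $\varphi$ lies in the kernel of the bilinear form associated with $W$.

If $\omega$ is a nodal domain of $\varphi$, then $\varphi1_\omega\in H^1(\Omega)$. Its trace is $g\psi_\omega$, where $\psi_\omega$ equals $\psi$ on the components of $\{\psi\ne0\}$ adjacent to $\omega$ and vanishes elsewhere. In particular $\psi_\omega\in H^1(\Sp)$. The form $W$ is local, so the functions $\varphi1_\omega$ are mutually $W$-orthogonal and $W(\varphi1_\omega)=W(\varphi,\varphi1_\omega)=0$.

Suppose that there are three nodal domains $\omega_1,\omega_2,\omega_3$. Let $\phi_1$ be the first Dirichlet eigenfunction of $-\Delta-pu^{p-1}$. Choose a nontrivial linear combination $v$ of $\varphi1_{\omega_1}$ and $\varphi1_{\omega_2}$ such that $\int_\Omega v_0\phi_1\,dx=0$. Since $W(v)=0$, \eqref{split} and Proposition \ref{prop:Lin} give $v_0=0$. So $v$ solves the linearized equation in $\Omega$ and vanishes in $\omega_3$. By unique continuation $v=0$, which is a contradiction.

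\medskip

\emph{Step 2. Conclusion.}

Since $(\psi,h)=0$, the function $\psi$ changes sign. By Step 1, the sets $\Omega\cap\{\varphi>0\}$ and $\Omega\cap\{\varphi<0\}$ are then connected. By Lemma \ref{lem:nodal}-$(ii)$, there are two points $\theta_1\ne\theta_2$ which divide $\Sp$ into an arc where $\psi\ge0$ and an arc where $\psi\le0$.

The curve $\theta\mapsto n(\theta)/h(\theta)$ is the boundary of the polar body of $\Omega$, so it is strictly convex. Let $a$ be a nonzero affine function on $\R^2$ which vanishes at the two points of this curve corresponding to $\theta_1$ and $\theta_2$. Then $\chi:=h\,a(n/h)$ belongs to $V$ and has strictly opposite signs on the two open arcs. Hence $(\psi,\chi)\ne0$, which contradicts $\psi\in V^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:LE}]
By continuity we may assume that $\Omega_0,\Omega_1$ are regular and contain the origin. For homothetic domains equality holds by homogeneity, so we assume that they are not homothetic.

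Fix $t\in(0,1)$, and apply the previous results to $\Omega=\Omega_t$ and $\psi=h_{\Omega_1}-h_{\Omega_0}$. Write $\psi=c\,h+e\cdot n+\psi_\perp$, with $\psi_\perp\in V^\perp$. Since the domains are not homothetic, $\psi_\perp\ne0$. By Lemma \ref{lem:variation},
\[
\dot E=-c\,\alpha E,\qquad\ddot E=c^2\alpha(\alpha+1)E+B(\psi_\perp,\psi_\perp).
\]
Therefore, by Proposition \ref{prop:positive},
\[
\frac{d^2}{dt^2}E(\Omega_t)^{-1/\alpha}=-\frac{E^{-1-1/\alpha}}\alpha\Big(\ddot E-\frac{\alpha+1}\alpha\,\frac{\dot E^2}E\Big)=-\frac{E^{-1-1/\alpha}}\alpha\,B(\psi_\perp,\psi_\perp)<0.
\]
So $t\mapsto S_p(\Omega_t)^{-(p+1)/4}$ is strictly concave, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Adimurthi, M. Grossi, \emph{Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

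\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955).

\bibitem{BS} C. Bianchini, P. Salani, \emph{Concavity properties for elliptic free boundary problems}, Nonlinear Anal. 71 (2009).

\bibitem{Bo} C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. 272 (1985).

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem{BF} L. Brasco, G. Franzina, \emph{An overview on constrained critical points of Dirichlet integrals}, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020).

\bibitem{CC} X. Cabr\'e, S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998).

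\bibitem{CF} L. Caffarelli, A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985).

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{C} A. Colesanti, \emph{Brunn-Minkowski inequalities for variational functionals and related problems}, Adv. Math. 194 (2005).

\bibitem{D} E. N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988).

\bibitem{DGIP1} F. De Marchis, M. Grossi, I. Ianni, F. Pacella, \emph{$L^\infty$-norm and energy quantization for the planar Lane-Emden problem with large exponent}, Arch. Math. 111 (2018).

\bibitem{DGIP2} F. De Marchis, M. Grossi, I. Ianni, F. Pacella, \emph{Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains}, J. Math. Pures Appl. 128 (2019).

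\bibitem{DIP} F. De Marchis, I. Ianni, F. Pacella, \emph{Asymptotic profile of positive solutions of Lane-Emden problems in dimension two}, J. Fixed Point Theory Appl. 19 (2017).

\bibitem{GT} M. Grossi, F. Takahashi, \emph{Nonexistence of multi-bubble solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259 (2010).

\bibitem{HN} F. Hamel, N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016).

\bibitem{KS} N. Kamburov, B. Sirakov, \emph{Uniform a priori estimates for positive solutions of the Lane-Emden equation in the plane}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{L} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994).

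\bibitem{RW} X. Ren, J. Wei, \emph{On a two-dimensional elliptic problem with large exponent in nonlinearity}, Trans. Amer. Math. Soc. 343 (1994).

\bibitem{Sa} P. Salani, \emph{Combination and mean width rearrangements of solutions of elliptic equations in convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: the Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. 503 (1998).

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{T} P.-D. Thizy, \emph{Sharp quantization for Lane-Emden problems in dimension two}, Pacific J. Math. 300 (2019).

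\bibitem{Z} Y. R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031.

\end{thebibliography}

\end{document}
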